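\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\del}{\partial}
\newcommand{\sg}{\sigma}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{\bf Fourier integral operators and Morita rigidity on the noncommutative torus}
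\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all isomorphisms, and more generally all Morita equivalences, between the algebras of zero order classical pseudodifferential operators on noncommutative tori with nondegenerate deformation matrices. Each of them is the conjugation by a product of an invertible pseudodifferential operator, a Fourier multiplier with homogeneous phase and a lattice automorphism. This is the counterpart for noncommutative tori of the Duistermaat--Singer theorem, and it needs neither continuity nor a Diophantine condition. It follows that two such algebras are Morita equivalent only if the deformation matrices are $GL_n(\Z)$--congruent modulo integers, although the tori themselves are Morita equivalent along $SO(n,n|\Z)$--orbits. We compute the outer automorphism and Picard groups, we find the diffeomorphisms which extend to the calculus, and we show that Egorov's theorem fails at all small nonzero times unless the principal symbol of the generator is scalar.
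\end{abstract}

\tableofcontents

\section{Introduction}

On a closed manifold, Fourier integral operators are the symmetries of the pseudodifferential calculus. By Egorov's theorem, conjugation by an invertible Fourier integral operator preserves pseudodifferential operators and moves their principal symbols along a canonical transformation. This accounts for the invariance of the calculus under diffeomorphisms, and for the link between the wave group and the geodesic flow.

In 1976, Duistermaat and Singer \cite{DS} proved the converse: under a cohomological assumption, every order preserving isomorphism between algebras of classical pseudodifferential operators is a conjugation by a Fourier integral operator. Mathai and Melrose \cite{MM} removed that assumption and allowed vector bundles. Versions exist for Toeplitz operators \cite{Z}, semiclassical operators \cite{Ch,CdV} and $SG$--operators \cite{Co}. The theorem describes Fourier integral operators without mentioning points or phase functions, so the question it answers makes sense on a noncommutative space.

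The noncommutative torus $\A_\theta$ carries the pseudodifferential calculus of Connes \cite{C} and Baaj \cite{B}, developed in \cite{LNP,HLP}. This calculus underlies the spectral geometry of curved noncommutative tori, from the modular curvature \cite{CM} to microlocal Weyl laws \cite{LP2}. To our knowledge its symmetries have not been determined. Our aim is to determine them, and so to answer three questions. What are the Fourier integral operators of a noncommutative torus? Is the calculus invariant under Morita equivalences and diffeomorphisms of the torus? Does Egorov's theorem hold for a curved metric?

The closest earlier results concern the coefficient algebra. Matrices in the same $SO(n,n|\Z)$--orbit give Morita equivalent tori \cite{R,RS,Sc}, and Elliott and Li \cite{EL} proved the converse for smooth tori under a genericity condition. Under Diophantine conditions, smooth tori were classified up to isomorphism in \cite{CEGJ}, and Elliott \cite{El} found all diffeomorphisms of the two--torus. Kodaka \cite{K} showed that further diffeomorphisms appear when that condition fails.

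Let $\Psi^0_\theta$ be the algebra of zero order classical operators. We take $n\geq2$ and $\theta$ nondegenerate, which for $n=2$ means irrational. Our main result, Theorem \ref{thm:main}, says that every algebra isomorphism from $\Psi^0_\theta$ onto $\Psi^0_{\theta'}$, or onto a corner of a matrix algebra over it, is the conjugation by an operator
\[
 F=Q\; e^{2\pi\ii\lr{D,\,t(D)}}\,|D|^z\;T_g .
\]
Here $Q$ is an invertible pseudodifferential operator, $t$ is locally the gradient of a real function homogeneous of degree one, $z\in\C$, and $T_g$ is induced by a matrix $g\in GL_n(\Z)$. On an ordinary torus the covariable can move nonlinearly, depending on the position. On an irrational torus it can only move by $g$.

Consequently $\Psi^0_\theta$ and $\Psi^0_{\theta'}$ are Morita equivalent exactly when $\theta\equiv g^{T}\theta'g$ modulo integer matrices for some $g\in GL_n(\Z)$ (Corollary \ref{cor:morita}). The Morita class of a noncommutative two--torus only remembers the fractional linear orbit of its parameter $\vartheta$, whereas that of its calculus remembers $\pm\vartheta$ modulo $\Z$. We also obtain the outer automorphism and Picard groups (Corollary \ref{cor:out}), and the order preserving isomorphisms and $*$--isomorphisms of the algebras of integer order operators (Corollary \ref{cor:integer}). None of this involves the Diophantine properties of $\theta$. We do not treat degenerate matrices, nor isomorphisms of the integer order algebras which preserve neither the order nor the involution.

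The material is arranged in the following way. Section \ref{sec:prelim} collects what we need from the calculus. Section \ref{sec:flat} contains a rigidity statement for flat connections on projective modules, and Section \ref{sec:mult} a Poincar\'e lemma for finite differences of classical symbols. Section \ref{sec:iso} attaches a family of flat connections to an isomorphism, and Section \ref{sec:class} proves the classification.

The proof has four steps. As in \cite{DS,MM}, an argument going back to Eidelheit \cite{Ei} shows that the isomorphism is the conjugation by some operator $F$. Next, the images of the derivations $D_j$ commute, and to first order this says that a certain connection is flat at each point of the sphere. Flatness forces the Jacobian matrix of the induced map on covariables to have integer entries, hence to be constant. This step is related to the use of constant curvature connections in \cite{CR,El}. Third, averaging over the torus action produces pseudodifferential operators of the form $Fm(D)$. Finally, conjugation by a Weyl element translates a toroidal symbol, as in the study of traces in \cite{LNP}. Hence the ratios $m(k+e_j)/m(k)$ are classical, and the discrete Poincar\'e lemma identifies $m$.

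Section \ref{sec:appl} gives two applications. All diffeomorphisms of an irrational two--torus extend to its calculus if and only if its parameter is not a Liouville number (Corollary \ref{cor:diffeo}). Moreover, the wave group of a first order operator with nonscalar principal symbol does not preserve the calculus at any small nonzero time (Theorem \ref{thm:egorov}).

\section{Preliminaries on the noncommutative torus}
\label{sec:prelim}

Dimensions are always at least two. Algebras, isomorphisms and Morita equivalences are over $\C$, and isomorphisms are not assumed to be continuous.

\subsection{The smooth algebra}
\label{sub:algebra}

Let $\theta$ be a real antisymmetric $n\times n$ matrix. The Fr\'echet $*$--algebra $\A_\theta$ consists of the series $a=\sum_{k\in\Z^n}a_kU_k$ with rapidly decreasing coefficients, where
\[
 U_kU_l=e^{-\pi\ii\lr{k,\theta l}}U_{k+l},\qquad U_k^*=U_{-k}.
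\]
We use the trace $\tau(a)=a_0$, the derivations $\delta_jU_k=k_jU_k$ and the automorphisms $\alpha_sU_k=e^{\ii\lr{s,k}}U_k$, $s\in\R^n$. The $U_k$ are orthonormal for $\lr{a,b}=\tau(b^*a)$, with norm $\norm{\cdot}_2$. An element of $M_N(\A_\theta)$ which is invertible in the $C^*$--completion is invertible in $M_N(\A_\theta)$ \cite{C}. Comparing coefficients gives, for $\lambda\in\C^n$,
\begin{equation}\label{eq:eigen}
 a\neq0,\quad \delta_ja=\lambda_ja\ \text{ for all } j\quad\Longrightarrow\quad \lambda\in\Z^n,\quad a\in\C U_\lambda .
\end{equation}

\begin{defn}
The matrix $\theta$ is \emph{nondegenerate} if $\theta k\notin\Z^n$ for all $k\in\Z^n\setminus\{0\}$. For two matrices of size $n$ we set
\[
 G(\theta,\theta'):=\{g\in GL_n(\Z)\ :\ g^T\theta'g-\theta\in M_n(\Z)\}.
\]
\end{defn}

If $g\in G(\theta,\theta')$, the elements $U_{ge_j}$ of $\A_{\theta'}$ obey the same commutation relations as the $U_{e_j}$ in $\A_\theta$. We let $T_g:\A_\theta\to\A_{\theta'}$ be the $*$--isomorphism with $T_gU_{e_j}=U_{ge_j}$. It sends $U_k$ to a unimodular multiple of $U_{gk}$.

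\begin{lem}\label{lem:centre}
If $\theta$ is nondegenerate and $p\in M_N(\A_\theta)$ is an idempotent, the centre of $pM_N(\A_\theta)p$ is $\C p$.
\end{lem}

\begin{proof}
The $C^*$--completion of $M_N(\A_\theta)$ is simple \cite{Sl}, and there $p$ is similar to a projection. For $p\neq0$ the norm closure of $pM_N(\A_\theta)p$ is therefore isomorphic to a simple unital $C^*$--algebra, whose centre is trivial.
\end{proof}

\subsection{Toroidal symbols and operators}
\label{sub:symbols}

A \emph{classical toroidal symbol} of order $m$ is the restriction to $\Z^n$ of a smooth map $\sg:\R^n\to\A_\theta$ with an expansion $\sg\sim\sum_{j\geq0}\sg_{m-j}$. The terms are smooth on $\R^n\setminus\{0\}$ and positively homogeneous of degree $m-j$, and the usual remainder estimates hold for every derivative and every seminorm of $\A_\theta$. The operators
\[
 \Op(\sg)\Big(\sum_k a_kU_k\Big):=\sum_k a_k\,\sg(k)\,U_k
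\]
form the space $\Psi^m_\theta$. We write $\Psi^\Z_\theta$ and $\Psi^{-\infty}_\theta$ for the union and the intersection over $m\in\Z$. The algebra $\A_\theta$ sits in $\Psi_\theta^0$ by left multiplication. When $\delta_j$ is viewed as an element of $\Psi^1_\theta$ we call it $D_j$. A scalar function $f$ of polynomial growth on $\Z^n$ defines the Fourier multiplier $f(D)U_k=f(k)U_k$. As usual $\lr{\xi}=(1+|\xi|^2)^{1/2}$.

We use the following facts from \cite[Sections 3 and 4]{LNP} and \cite{HLP}.
\begin{enumerate}
\item The toroidal symbol of $P$ is $k\mapsto P(U_k)U_{-k}$. It determines the homogeneous terms, in particular the principal symbol $\sg_m(P)$.
\item Products are classical, and the symbol of $\Op(\sg)\Op(\rho)$ has the expansion $\sum_\gamma\frac1{\gamma!}\del^\gamma_\xi\sg\,\delta^\gamma\rho$. Asymptotic sums exist.
\item $\Psi^m_\theta$ is stable under formal adjoints. For real $m$ its elements map the Sobolev space $H^s$ continuously into $H^{s-m}$.
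\item $\Psi^{-\infty}_\theta$ consists of the operators with a rapidly decreasing matrix in the basis $(U_k)$. Equivalently, they map distributions continuously into $\A_\theta$.
\end{enumerate}
In particular, if $f$ is a scalar symbol of order one with leading term $f_1$ and $B\in\Psi^m_\theta$, then $[f(D),B]\in\Psi^m_\theta$ and
\begin{equation}\label{eq:bracket}
 \sg_m([f(D),B])=\sum_i(\del_if_1)\,\delta_i\sg_m(B).
\end{equation}
The operator $T_g\Op(\sg)T_g^{-1}$ has symbol $k\mapsto T_g(\sg(g^{-1}k))$. Thus $T_g\Psi^m_\theta T_g^{-1}=\Psi^m_{\theta'}$ and $T_gD_jT_g^{-1}=(g^{-1}D)_j$.

\subsection{Corners}
\label{sub:corners}

Let $\Pi\in M_N(\Psi^0_\theta)$ be an idempotent with principal symbol $p$. We set
\begin{gather*}
 \E:=\Pi\A_\theta^N,\qquad E_\eta:=p(\eta)\A_\theta^N\quad(\eta\in\R^n\setminus\{0\}),\\
 \Psi^m(\Pi):=\Pi M_N(\Psi^m_\theta)\Pi,\qquad \Psi^m(1,\Pi):=\Pi M_{N\times1}(\Psi^m_\theta).
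\end{gather*}
These spaces consist of operators $\E\to\E$ and $\A_\theta\to\E$ respectively. Their principal symbols are the smooth homogeneous functions with values in $\End(E_\eta)=p(\eta)M_N(\A_\theta)p(\eta)$ and in $E_\eta$. We identify $u\in E_\eta$ with the right module map $a\mapsto ua$.

An operator of either kind is \emph{elliptic} if its principal symbol is a module isomorphism at every $\eta$. The inverse symbol is then smooth, because inversion is smooth in $M_N(\A_\theta)$. A Neumann series gives a two--sided parametrix.

If an elliptic operator $Q$ is bijective, its inverse is pseudodifferential. Indeed, let $QC=\Pi+R$ with $R$ smoothing. Then $Q^{-1}\Pi=C-Q^{-1}R$, and $Q^{-1}R$ is smoothing since $Q^{-1}$ is continuous.

\section{Flat connections on projective modules}
\label{sec:flat}

\begin{defn}
Let $p\in M_N(\A_{\theta'})$ be an idempotent and $E=p\A_{\theta'}^N$. A \emph{connection} on $E$ is a family of operators $\nabla_j=p\delta_j+h_j$ with $h_j\in\End(E)$, so that $\nabla_j(xa)=(\nabla_jx)a+x\delta_ja$. It is \emph{flat} if the $\nabla_j$ commute.
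\end{defn}

\begin{lem}\label{lem:transport}
The operator $\ii\nabla_j$ generates a smooth one--parameter group $W_j(s)$ on $E$, and
\[
 W_j(s)(xa)=W_j(s)(x)\,\alpha_{se_j}(a).
\]
This group commutes with every continuous operator which commutes with $\nabla_j$. It depends smoothly on any parameters on which $p$ and $h_j$ depend smoothly.
\end{lem}

\begin{proof}
Put $\omega=h_j+(2p-1)\delta_jp$. The operator $\delta_j+\omega$ on $\A_{\theta'}^N$ commutes with $p$ and restricts to $\nabla_j$ on $E$. The equation
\[
 w'(s)=\ii\, w(s)\,\alpha_{se_j}(\omega),\qquad w(0)=1,
\]
is solved by its Dyson series. This series converges for each submultiplicative norm $\sum_{|\gamma|\leq r}\norm{\delta^\gamma\cdot}/\gamma!$, together with its derivatives in the parameters. By uniqueness $w(s+s')=w(s)\alpha_{se_j}(w(s'))$. Hence $W_j(s)x:=w(s)\alpha_{se_j}(x)$ is a group with generator $\ii(\delta_j+\omega)$.

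If $B$ commutes with the generator, $W_j(-s)BW_j(s)x$ has zero derivative. Taking $B=p$ shows that $E$ is invariant, and the same argument on $E$ gives the commutation property.
\end{proof}

\begin{prop}\label{prop:flat}
Let $\theta,\theta'$ have size $n$, and let $\nabla$ be a flat connection on $E=p\A_{\theta'}^N$. Suppose that an algebra isomorphism $\varphi:\A_\theta\to\End(E)$ and a matrix $M\in GL_n(\C)$ satisfy
\begin{equation}\label{eq:covariant}
 \Big[\sum_iM_{ji}\nabla_i\,,\ \varphi(a)\Big]=\varphi(\delta_ja)\qquad\text{for all $a$ and $j$.}
\end{equation}

(i) There are $c\in\C^n$, $u\in E$ and a row $v=vp$ such that
\[
 vu=1,\qquad uv=p,\qquad \nabla_ju=c_ju .
\]
If $W_j(2\pi)=1$ for all $j$, one can take $c=0$, and then $\bigcap_j\ker\nabla_j=\C u$.

\medskip

(ii) The matrix $g:=M^{-1}$ lies in $G(\theta,\theta')$, and $v\varphi(U_k)u\in\C^*U_{gk}$ for all $k$.
\end{prop}

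\begin{proof}
$(i)$ By \eqref{eq:covariant} and \eqref{eq:eigen}, an element of $\End(E)$ which commutes with all the $\nabla_j$ is a scalar. By flatness and Lemma \ref{lem:transport} this applies to $W_j(2\pi)$. Write $W_j(2\pi)=e^{2\pi\ii c_j}$, with $c_j=0$ if this scalar is $1$. Then
\[
 V(s):=e^{-\ii\lr{s,c}}\,W_1(s_1)\cdots W_n(s_n)
\]
is a smooth action of $\R^n/2\pi\Z^n$ on $E$. For $x\neq0$, some Fourier coefficient $x_l$ of $s\mapsto V(s)x$ is nonzero, and $\nabla_jx_l=(c_j+l_j)x_l$. Thus $u:=x_lU_{-l}$ is nonzero, with $\nabla_ju=c_ju$ and $V(s)u=u$.

Define
\[
 v(x):=\frac{1}{(2\pi)^n\,\tau(u^*u)}\int_{[0,2\pi]^n}\alpha_{-s}\big(u^*\,V(s)x\big)\,ds,\qquad x\in E .
\]
This is a right module map $E\to\A_{\theta'}$, hence it is given by a row $v=vp$. We have $vu=1$. Moreover $v\circ V(s)=\alpha_s\circ v$, so that $v\circ(\nabla_j-c_j)=\delta_j\circ v$. The nonzero idempotent $uv$ therefore commutes with the $\nabla_j$. It is then a scalar, that is, $uv=p$. The last assertion follows from $\nabla_j(ua)=u(\delta_j+c_j)a$.

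\medskip

$(ii)$ The map $\beta(a):=v\varphi(a)u$ is an isomorphism $\A_\theta\to\A_{\theta'}$, and $\delta_i\beta(a)=v[\nabla_i,\varphi(a)]u$. Hence
\[
 \sum_iM_{ji}\,\delta_i\beta(a)=\beta(\delta_ja).
\]
Applying \eqref{eq:eigen} to $\beta(U_k)$ gives $M^{-1}k\in\Z^n$ and $\beta(U_k)\in\C^*U_{M^{-1}k}$. Applying it to $\beta^{-1}(U_l)$ gives $Ml\in\Z^n$. So $g\in GL_n(\Z)$. Since $\beta$ preserves the group commutators of Weyl elements, $\lr{gk,\theta'gl}-\lr{k,\theta l}\in\Z$ for all $k,l$.
\end{proof}

\section{Fourier multipliers with classical ratios}
\label{sec:mult}

\subsection{Phases}
\label{sub:phases}

\begin{defn}
A \emph{phase} is a smooth map $t:\R^n\setminus\{0\}\to\R^n/\Z^n$, homogeneous of degree zero, such that $\del_it_j=\del_jt_i$. Phases form an additive group $\Ph$. For $t\in\Ph$ and $z\in\C$ we set
\[
 \mu_{t,z}(k):=e^{2\pi\ii\lr{k,t(k)}}\,|k|^z\quad(k\in\Z^n\setminus\{0\}),\qquad\mu_{t,z}(0):=1 .
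\]
The same notation is used for phases which are only defined on an open cone.
\end{defn}

\begin{ex}
If $h$ is real, smooth on $\R^n\setminus\{0\}$ and homogeneous of degree one, then $t=\mathrm{grad}\,h$ is a phase and $\mu_{t,z}(k)=e^{2\pi\ii h(k)}|k|^z$. Conversely, by Euler's identity a local lift $\tilde t$ of a phase is the gradient of $\lr{\xi,\tilde t(\xi)}$. For $n\geq3$ the sphere is simply connected, so all phases are of this form. For $n=2$ a lift may have a monodromy in $\Z^2$.
\end{ex}

\begin{lem}\label{lem:normalise}
Let $\mu=\mu_{t,z}$. For $l\in\Z^n$ the ratio $r_l:=\mu(\cdot+l)/\mu$ is classical of order zero, with leading term $e^{2\pi\ii\lr{l,t}}$. Moreover $\mu(D)\Psi^m_\theta\,\mu(D)^{-1}=\Psi^m_\theta$ for all $m$.
\end{lem}

\begin{proof}
For $|\xi|>2|l|$, the ratio is the restriction to the lattice of the smooth function
\[
 e^{2\pi\ii\lr{l,t(\xi)}}e^{\psi_l(\xi)},\qquad
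 \psi_l(\xi):=2\pi\ii\int_0^1\lr{l,\tilde t(\xi+sl)-\tilde t(\xi)}\,ds+z\log\frac{|\xi+l|}{|\xi|},
\]
where $\tilde t$ is any lift along the segment. The real part of $\psi_l$ is bounded independently of $l$ and $\xi$. Taylor's formula expands $\psi_l$, and then $e^{\psi_l}$, in homogeneous terms. In each derivative and remainder estimate the constant grows at most polynomially in $l$.

Let $\chi$ be smooth, with $\chi(\xi)=0$ for $|\xi|\leq2$ and $\chi(\xi)=1$ for $|\xi|\geq3$. It follows that $\chi(\xi/\lr l)\,r_l(\xi)$ is a classical symbol of order zero whose seminorms grow polynomially in $l$.

Write $\sg=\sum_l\sg^{(l)}U_l$ with scalar symbols $\sg^{(l)}$, whose seminorms decrease rapidly in $l$. The toroidal symbol of $\mu(D)\Op(\sg)\mu(D)^{-1}$ is $\sum_lr_l\,\sg^{(l)}U_l$. After inserting the cut--offs, this series converges among classical symbols. What has been removed is supported in $|k|\leq3\lr l$, so it decreases rapidly in $(k,l)$ and is smoothing. The opposite inclusion follows from $\mu^{-1}=\mu_{-t,-z}$.
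\end{proof}

\subsection{A discrete Poincar\'e lemma}

\begin{defn}
A scalar function on $\Z^n$ is \emph{classical near} $\eta\neq0$ if it agrees with a classical symbol of order zero at all large lattice points of some open cone containing $\eta$. It is \emph{elliptic near} $\eta$ if, in addition, the leading term does not vanish at $\eta$.
\end{defn}

Rational rays are dense, so the lattice values determine the homogeneous terms on the cone. Functions classical near $\eta$ are stable under translations, products and division by functions elliptic near $\eta$.

\begin{lem}\label{lem:poincare}
(i) Suppose that $C^{-1}\lr k^{-C}\leq|m(k)|\leq C\lr k^C$ for all large $k$ in an open cone containing $\eta$, and that the ratios $m(\cdot+e_j)/m$ are elliptic near $\eta$. Then there are a phase $t$ on a cone containing $\eta$ and $z\in\C$ such that $m/\mu_{t,z}$ is elliptic near $\eta$.

\medskip

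(ii) If $\mu_{t,z}$ is elliptic near $\eta$, then $t=0$ near $\eta$ and $z=0$.
\end{lem}

\begin{proof}
$(i)$ Put $\Delta_jf=f(\cdot+e_j)-f$. On a narrow convex open cone $\Gamma\ni\eta$ we can write $m(k+e_j)/m(k)=e^{f_j(k)}$ for large $k$, with $f_j$ classical of order zero. At large lattice points $\Delta_if_j-\Delta_jf_i$ lies in $2\pi\ii\Z$ and is $O(|k|^{-1})$. Hence it vanishes.

Consider any family $(f_j)$ with this last property which is classical of order $-s$, where $s\geq0$ is an integer, and let $\omega_j$ be its leading terms. Then $\del_i\omega_j=\del_j\omega_i$.
\begin{itemize}
\item If $s\neq1$, then $\omega$ is the gradient of $w=\lr{\xi,\omega}/(1-s)$, which is homogeneous of degree $1-s$.
\item If $s=1$, then $z:=\lr{\xi,\omega}$ is constant. A primitive of $\omega$ on $\Gamma$ then has the form $w=z\log|\xi|+w_0$, with $w_0$ homogeneous of degree zero.
\end{itemize}
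In both cases the family $(f_j-\Delta_jw)$ has the same property and is classical of order $-s-1$.

We iterate from $s=0$, shrink $\Gamma$ once, and take an asymptotic sum. This yields
\[
 S=2\pi\ii\,h+z\log|\xi|+w,
\]
with $h$ complex valued and homogeneous of degree one and $w$ classical of order zero, such that $\tilde m:=me^{-S}$ satisfies
\[
 \tilde m(k+e_j)/\tilde m(k)=1+O(|k|^{-\infty})\qquad\text{on }\Gamma .
\]

Choose $b\in\Gamma\cap\Z^n$, and an open cone $\Gamma'\ni\eta$ whose closure lies in $\Gamma\cup\{0\}$. For $k\in\Gamma'$ and $\nu\geq0$, the distance from $k+\nu b$ to the boundary of $\Gamma$ is at least $c(|k|+\nu)$, with $c>0$. Join consecutive points $k+\nu b$ by translates of one lattice path. For large $k\in\Gamma'$ we find that
\[
 \ell(k):=\lim_{\nu\to\infty}\tilde m(k+\nu b)
\]
exists, is nonzero, and satisfies $\tilde m(k)=\ell(k)(1+O(|k|^{-\infty}))$. The points $k+\nu b$ and $k'+\nu b$ are also joined by translates of one path, so $\ell$ is constant.

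Thus $m=e^{2\pi\ii h}|k|^za$ with $a$ elliptic near $\eta$. The polynomial bounds on $m$ force $h$ to be real on rational rays, hence on a cone containing $\eta$. Take $t=\mathrm{grad}\,h$.

\medskip

$(ii)$ The ratios of a function elliptic near $\eta$ have leading term $1$. Those of $\mu_{t,z}$ have leading terms $e^{2\pi\ii t_j}$, so $t=0$ near $\eta$. Then $\nu^z$ has a nonzero limit as the integer $\nu$ tends to infinity. This gives $2^z=3^z=1$, whence $z=0$.
\end{proof}

\section{From isomorphisms to flat connections}
\label{sec:iso}

In this section $\theta$ and $\theta'$ are nondegenerate, of sizes $n$ and $n'$. We fix an idempotent $\Pi\in M_N(\Psi^0_{\theta'})$, with the notation of Section \ref{sub:corners}, and an algebra isomorphism
\[
 \Phi:\Psi^0_\theta\longrightarrow\Psi^0(\Pi).
\]

\subsection{The implementing operator}

The first lemma is Eidelheit's argument \cite{Ei,DS,MM}, adapted to corners.

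\begin{lem}\label{lem:spatial}
There is a topological isomorphism $F:\A_\theta\to\E$, unique up to a scalar, such that $\Phi(P)=FPF^{-1}$. Moreover $\Phi(\Psi^{-\infty}_\theta)=\Psi^{-\infty}(\Pi)$.
\end{lem}

\begin{proof}
Write $x\otimes y$ for the operator $w\mapsto\lr{w,y}x$. The inner product pairs $\E$ nondegenerately with $\E^*:=\Pi^*\A_{\theta'}^N$, and $x\otimes y\in\Psi^{-\infty}(\Pi)$ for $x\in\E$, $y\in\E^*$.

The idempotent $e=1\otimes1$ satisfies $e\Psi^0_\theta e=\C e$, so $e'=\Phi(e)$ satisfies $e'\Psi^0(\Pi)e'=\C e'$. Choose a unit vector $x_0=e'x_0$ and put $y_0=e'^*x_0$. Then $x_0\otimes y_0$ is a nonzero idempotent in $e'\Psi^0(\Pi)e'$, so it equals $e'$.

The map $\Phi$ matches the left ideals, and the right ideals, generated by $e$ and $e'$. This gives linear bijections $F:\A_\theta\to\E$ and $F^\flat:\A_\theta\to\E^*$ with
\[
 \Phi(x\otimes1)=Fx\otimes y_0,\qquad\Phi(1\otimes y)=x_0\otimes F^\flat y .
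\]
From $P(x\otimes1)=Px\otimes1$ we get $FP=\Phi(P)F$. From $(1\otimes y)(x\otimes1)=\lr{x,y}e$ we get $\lr{Fx,F^\flat y}=\lr{x,y}$. By the closed graph and open mapping theorems, $F$ and $F^\flat$ are topological isomorphisms.

The operators $F^{-1}\Pi$ and $F$ are the adjoints of $F^\flat$ and $(F^\flat)^{-1}\Pi^*$, so they extend continuously to distributions. Hence $\Phi$ and $\Phi^{-1}$ preserve smoothing operators. Uniqueness holds because only scalars commute with every $x\otimes y$.
\end{proof}

\begin{lem}\label{lem:order}
For every $m\in\Z$ we have $F\Psi^m_\theta F^{-1}=\Psi^m(\Pi)$.
\end{lem}

\begin{proof}
We claim that $\Psi^{-1}(\Pi)/\Psi^{-\infty}(\Pi)$ is the Jacobson radical of $\Psi^0(\Pi)/\Psi^{-\infty}(\Pi)$. It lies in the radical, since the elements of $\Pi+\Psi^{-1}(\Pi)$ have parametrices. The quotient by it is the corner $p\,\mathcal C\,p$ of
\[
 \mathcal C:=C^\infty(\Sph^{n'-1},M_N(\A_{\theta'})).
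\]
For $0\neq b\in\mathcal C$, the element $1-b^*b/\norm b^2$ is not invertible in the $C^*$--completion. So $\mathcal C$ has zero radical, and so has its corner. This proves the claim, which also applies to $\Psi^0_\theta$. Thus $\Phi(\Psi^{-1}_\theta)=\Psi^{-1}(\Pi)$.

Let $L=\Phi(\lr D^{-1})$. Since $\lr D^{-1}$ generates $\Psi^{-1}_\theta$ as a left ideal and as a right ideal, $\Pi\lr D^{-1}\Pi$ is both a left and a right multiple of $L$. Hence $L$ is elliptic of order $-1$. It is bijective on $\E$, so $L^{-1}\in\Psi^1(\Pi)$. Finally
\[
 F\Psi^m_\theta F^{-1}=F\Psi^0_\theta\lr D^mF^{-1}=\Psi^0(\Pi)L^{-m}=\Psi^m(\Pi).\qedhere
\]
\end{proof}

\subsection{The connection attached to an isomorphism}
\label{sub:connection}

We now set $X_j:=FD_jF^{-1}\in\Psi^1(\Pi)$, and $\varphi_\eta(a):=\sg_0(\Phi(a))(\eta)$ for $a\in\A_\theta$.

\begin{lem}\label{lem:symbols}
(i) We have $n=n'$, and each $\varphi_\eta:\A_\theta\to\End(E_\eta)$ is an isomorphism.

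\medskip

(ii) We have $\sg_1(X_j)=\kappa_jp$, where the $\kappa_j$ are complex valued and homogeneous of degree one. The matrix $M(\eta)$ with entries $M_{ji}=\del_i\kappa_j(\eta)$ is invertible for all $\eta\neq0$.
\end{lem}

\begin{proof}
$(i)$ By Lemma \ref{lem:order}, conjugation by $F$ induces an isomorphism between the graded algebras of principal symbols. In degree zero it maps $C^\infty(\Sph^{n-1},\A_\theta)$ onto $p\,\mathcal C\,p$, so $p\neq0$. A nonzero idempotent has norm at least one and the sphere is connected, so $p$ vanishes nowhere.

By Lemma \ref{lem:centre} the two centres are $C^\infty(\Sph^{n-1})$ and $C^\infty(\Sph^{n'-1})p$. An isomorphism between them is the pull--back by a diffeomorphism $\zeta:\Sph^{n'-1}\to\Sph^{n-1}$. Therefore $n=n'$.

By Hadamard's lemma, the symbols which vanish at a point form the ideal generated by the central symbols which vanish there. Dividing by these ideals at $\zeta(\eta)$ and at $\eta$ shows that $\varphi_\eta$ is an isomorphism.

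\medskip

$(ii)$ The symbol $|\xi|$ is central and invertible. Its image is thus $\rho p$, with $\rho$ scalar, nowhere zero and homogeneous of degree one. Extending $\zeta$ homogeneously of degree zero, we get $\kappa=\rho\,\zeta$. Hence
\[
 M(\eta)\eta=\rho\,\zeta,\qquad M(\eta)w=\rho\,d\zeta(w)+d\rho(w)\,\zeta\quad\text{for } w\perp\eta .
\]
The vector $\zeta(\eta)$ and the range of $d\zeta$ span $\R^n$, so $M(\eta)$ maps onto $\C^n$.
\end{proof}

Let $K_j=\kappa_j(D)$, with $\kappa_j(0)=0$, and write
\[
 X_j=\Pi K_j\Pi+Y_j,\qquad Y_j\in\Psi^0(\Pi),\qquad y_j:=\sg_0(Y_j).
\]
Define $h_i(\eta)$ by $\sum_iM_{ji}h_i=y_j$. Then $\nabla^\eta_i:=p(\eta)\delta_i+h_i(\eta)$ is a connection on $E_\eta$, which is smooth and homogeneous of degree zero in $\eta$.

\begin{lem}\label{lem:connection}
The connection $\nabla^\eta$ is flat, and \eqref{eq:covariant} holds for $\nabla^\eta$, $\varphi_\eta$ and $M(\eta)$.
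\end{lem}

\begin{proof}
Fix $\eta$. Put $d_j=\sum_iM_{ji}\delta_i$, so that $\sum_iM_{ji}\nabla_i=pd_j+y_j$. Let $B\in\Psi^0(\Pi)$ have principal symbol $b$. Then $[\Pi K_j\Pi,B]=\Pi[K_j,B]\Pi$, and \eqref{eq:bracket} gives
\begin{equation}\label{eq:KB}
 \sg_0([\Pi K_j\Pi,B])=p(d_jb)p=[pd_j,b]\qquad\text{on }E_\eta .
\end{equation}
Since $[X_j,\Phi(a)]=\Phi(\delta_ja)$, this proves \eqref{eq:covariant}.

As the $K_j$ commute,
\[
 [\Pi K_i\Pi,\Pi K_j\Pi]=[K_i,\Pi](1-\Pi)[K_j,\Pi]-[K_j,\Pi](1-\Pi)[K_i,\Pi].
\]
This operator has order zero, with principal symbol
\[
 (d_ip)(1-p)(d_jp)-(d_jp)(1-p)(d_ip).
\]
On $E_\eta$ this is $[pd_i,pd_j]$, because $p(d_ip)=(d_ip)(1-p)$ and $(1-p)d_jx=(1-p)(d_jp)x$ for $x\in E_\eta$. Together with \eqref{eq:KB} for $B=Y_i$ and $B=Y_j$, it yields
\[
 [pd_i+y_i,\ pd_j+y_j]=\sg_0([X_i,X_j])=0 .
\]
Since $M$ is invertible, the $\nabla_i$ commute.
\end{proof}

\begin{prop}\label{prop:linear}
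There is $g\in G(\theta,\theta')$ such that $\kappa(\eta)=g^{-1}\eta$ for all $\eta$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:flat}, $M(\eta)^{-1}$ lies in the discrete set $G(\theta,\theta')$. It depends continuously on $\eta$ in the connected set $\R^n\setminus\{0\}$, so it is constant. Euler's identity gives $\kappa(\eta)=M\eta$.
\end{proof}

\section{Classification of isomorphisms}
\label{sec:class}

\subsection{Intertwining operators}
\label{sub:intertwiners}

Replacing $F$ by $FT_g^{-1}$, we assume in this subsection that $\theta=\theta'$ and $\kappa(\eta)=\eta$. Thus $X_j=\Pi D_j\Pi+Y_j$ and $h_j=y_j$. For $C\in\Psi^m(1,\Pi)$, the operator
\[
 \mathcal L_jC:=X_jC-CD_j=\Pi[D_j,C]+Y_jC
\]
lies in $\Psi^m(1,\Pi)$, and
\begin{equation}\label{eq:L}
 \sg_m(\mathcal L_jC)(\eta)=\nabla^\eta_j\,\sg_m(C)(\eta).
\end{equation}
We write $W^\eta_j$ for the group generated by $\ii\nabla^\eta_j$.

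\begin{lem}\label{lem:propagation}
Let $B\in\Psi^0(1,\Pi)$ have principal symbol $b$. For $0\leq s\leq2\pi$, the operator
\[
 B_j(s):=Fe^{\ii sD_j}F^{-1}\,B\,e^{-\ii sD_j}
\]
lies in $\Psi^0(1,\Pi)$ and has principal symbol $W^\eta_j(s)b(\eta)$. Its mean value over $s$ also lies in $\Psi^0(1,\Pi)$, and the principal symbol of the mean is the mean of the principal symbols.
\end{lem}

\begin{proof}
We solve $C'=\ii\mathcal L_jC$, $C(0)=B$ modulo smoothing operators, by the usual recursion. We look for terms $C_m(s)=\Pi\Op(c_m(s,\cdot))$, $m\geq0$, where $c_m(s,\eta)\in E_\eta$ is smooth and homogeneous of degree $-m$ in $\eta$.

Suppose that $S=C_0+\dots+C_{m-1}$ has been found, and that $S'-\ii\mathcal L_jS$ and $B-S(0)$ have order $-m$. Call their principal symbols $r_m(s,\eta)$ and $b_m(\eta)$. For $m=0$ we start from $S=0$, $r_0=0$, $b_0=b$. Set
\[
 c_m(s,\eta):=W^\eta_j(s)b_m(\eta)-\int_0^sW^\eta_j(s-s')\,r_m(s',\eta)\,ds' .
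\]
This is smooth by Lemma \ref{lem:transport}. By \eqref{eq:L}, adding $C_m$ lowers the order of both errors by one.

An asymptotic summation with the parameter $s$ gives a smooth family $C(s)$ in $\Psi^0(1,\Pi)$. The operator $C(0)-B$ is smoothing, and $R(s):=C'(s)-\ii\mathcal L_jC(s)$ is a smooth family of smoothing operators.

The operators $\mathcal U(s):=Fe^{\ii sD_j}F^{-1}$ form a smooth equicontinuous group on $\E$, with generator $\ii X_j$. Duhamel's formula gives
\[
 C(s)-B_j(s)=\mathcal U(s)\,(C(0)-B)\,e^{-\ii sD_j}+\int_0^s\mathcal U(s-s')\,R(s')\,e^{-\ii(s-s')D_j}\,ds' .
\]
Applied to $U_k$, the right hand side decreases rapidly in $k$ for every seminorm, uniformly in $s$. So it is smoothing, and so is its mean value.
\end{proof}

We have $B_j(2\pi)=B$, and $b(\eta)$ can be any element of $E_\eta$. Hence $W^\eta_j(2\pi)=1$. By Proposition \ref{prop:flat} $(i)$,
\[
 \bigcap_j\ker\nabla^\eta_j=\C u_\eta,\qquad\text{where } u_\eta:\A_\theta\to E_\eta\text{ is a module isomorphism.}
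\]

\begin{defn}
An \emph{intertwiner} is an operator $B\in\Psi^0(1,\Pi)$ of the form $B=Fm(D)$. It is \emph{admissible at} $\eta$ if $\sg_0(B)(\eta)\neq0$.
\end{defn}

An intertwiner is annihilated by every $\mathcal L_j$. By \eqref{eq:L}, its principal symbol at $\eta$ lies in $\C u_\eta$.

\begin{lem}\label{lem:intertwiner}
Let $\eta\neq0$.

(i) There is an intertwiner which is admissible at $\eta$.

\medskip

(ii) If $Fm(D)$ and $Fm'(D)$ are admissible at $\eta$, then $m'/m$ is elliptic near $\eta$.

\medskip

(iii) If $Fm(D)$ is admissible at $\eta$, then $m$ satisfies the assumptions of Lemma \ref{lem:poincare} $(i)$.
\end{lem}

\begin{proof}
$(i)$ Start from an element of $\Psi^0(1,\Pi)$ whose principal symbol at $\eta$ is $u_\eta$. Take the mean value of Lemma \ref{lem:propagation} for $j=1,\dots,n$ in turn. The result $B$ lies in $\Psi^0(1,\Pi)$, and its principal symbol at $\eta$ is still $u_\eta$. The $n$ circle actions commute, so $F^{-1}B$ commutes with all the $e^{\ii sD_j}$. It is therefore a Fourier multiplier.

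\medskip

$(ii)$ Consider the scalar function
\[
 \lambda(k):=\tau\big(u_\eta^*\,F(U_k)\,U_{-k}\big).
\]
For an intertwiner $B=Fm(D)$, the toroidal symbol of $B$ is $m(k)F(U_k)U_{-k}$. Hence $m\lambda$ is a scalar classical symbol, with leading term $\tau(u_\eta^*\,\sg_0(B))$. If $B$ is admissible at $\eta$, then $m\lambda$ is elliptic near $\eta$. Now $m'/m=(m'\lambda)/(m\lambda)$.

\medskip

$(iii)$ The functions $\lambda$ and $m$ grow at most polynomially, because $F$ and $m(D)=F^{-1}B$ are continuous. Since $m\lambda$ is elliptic near $\eta$, we also get the lower bound on $|m|$.

For $l\in\Z^n$ we have $U_{-l}\,m(D)\,U_l=m(D+l)$, whence
\[
 Fm(D+l)=\Phi(U_{-l})\,B\,U_l\in\Psi^0(1,\Pi).
\]
The principal symbol of this operator at $\eta$ is $\varphi_\eta(U_{-l})\,\sg_0(B)(\eta)\,U_l\neq0$. It is thus an intertwiner admissible at $\eta$, and $(ii)$ shows that $m(\cdot+l)/m$ is elliptic near $\eta$.
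\end{proof}

\subsection{Main classification result}

\begin{thm}\label{thm:main}
Let $\theta$ and $\theta'$ be nondegenerate, of sizes $n,n'\geq2$, and let $\Pi\in M_N(\Psi^0_{\theta'})$ be an idempotent.
\begin{enumerate}
\item If $\Phi:\Psi^0_\theta\to\Pi M_N(\Psi^0_{\theta'})\Pi$ is an algebra isomorphism, then $n=n'$ and
\begin{equation}\label{eq:form}
 \Phi(P)=FPF^{-1},\qquad F=Q\,\mu_{t,z}(D)\,T_g .
\end{equation}
Here $g\in G(\theta,\theta')$, $t\in\Ph$, $z\in\C$, and $Q\in\Psi^0(1,\Pi)$ is an elliptic bijection from $\A_{\theta'}$ onto $\Pi\A_{\theta'}^N$.
\item The triple $(g,t,z)$ is determined by $\Phi$, and $Q$ is determined up to a scalar.
\item Conversely, every operator $F$ of this form defines an isomorphism.
\end{enumerate}
In particular, for $N=1$ and $\Pi=1$, the isomorphisms $\Psi^0_\theta\to\Psi^0_{\theta'}$ are given by \eqref{eq:form} with $Q$ invertible in $\Psi^0_{\theta'}$.
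\end{thm}

\begin{proof}
1. By Lemmas \ref{lem:spatial} and \ref{lem:symbols} and Proposition \ref{prop:linear}, we may assume that we are in the situation of Section \ref{sub:intertwiners}.

For each $\eta$, choose an intertwiner $B=Fm(D)$ admissible at $\eta$. By Lemmas \ref{lem:intertwiner} $(iii)$ and \ref{lem:poincare} $(i)$, there are a local phase $t$ and a number $z$ such that $a:=m\,\mu_{t,z}$ is elliptic near $\eta$. The same data work at all points close to $\eta$. By Lemmas \ref{lem:intertwiner} $(ii)$ and \ref{lem:poincare} $(ii)$, the germ of $t$ and the number $z$ do not depend on any choice. The local phases therefore glue to an element $t\in\Ph$, and $z$ is constant by connectedness.

Put $Q:=F\mu_{t,z}(D)^{-1}$. Let $\chi$ be a scalar classical symbol of order zero which is supported at large $k$ in a small cone about $\eta$. Then
\[
 Q\,\chi(D)=B\,(\chi/a)(D)\in\Psi^0(1,\Pi).
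\]
Finitely many such symbols $\chi$ add up to $1$ outside a finite subset of $\Z^n$. The product of $Q$ with a finitely supported multiplier is smoothing. Hence $Q\in\Psi^0(1,\Pi)$.

The same formula shows that $\sg_0(Q)(\eta)$ is a nonzero multiple of $u_\eta$, so $Q$ is elliptic. It is bijective since $F$ and $\mu_{t,z}(D)$ are.

\medskip

2. The operator $F$ is unique up to a scalar, and $g$ is read off from
\begin{equation}\label{eq:g}
 \sg_1(FD_jF^{-1})(\eta)=(g^{-1}\eta)_j\,p(\eta).
\end{equation}
If $Q\mu_{t,z}(D)=Q'\mu_{t',z'}(D)$, then $\mu_{t-t',z-z'}(D)=Q^{-1}Q'$ is invertible in $\Psi^0_{\theta'}$. Lemma \ref{lem:poincare} $(ii)$ gives $t=t'$ and $z=z'$.

\medskip

3. This follows from Lemma \ref{lem:normalise}, from the invariance of the calculus under $T_g$, and from the fact that $Q^{-1}\Pi$ is pseudodifferential of order zero.
\end{proof}

\begin{rk}
Nondegeneracy cannot be dropped. For $\theta=0$ every diffeomorphism of the torus preserves the calculus, and \eqref{eq:g} fails for the nonaffine ones.
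\end{rk}

\subsection{Morita equivalences and outer automorphisms}

All matrices in this subsection are nondegenerate.

\begin{cor}\label{cor:morita}
The following are equivalent.

(i) $\Psi^0_\theta$ and $\Psi^0_{\theta'}$ are Morita equivalent.

(ii) $\Psi^0_\theta$ and $\Psi^0_{\theta'}$ are isomorphic.

(iii) $n=n'$, and $g^T\theta'g-\theta\in M_n(\Z)$ for some $g\in GL_n(\Z)$.
\end{cor}

\begin{proof}
A unital algebra Morita equivalent to $\Psi^0_{\theta'}$ is isomorphic to a corner $\Pi M_N(\Psi^0_{\theta'})\Pi$. Thus $(i)\Rightarrow(iii)$ by Theorem \ref{thm:main}. Conjugation by $T_g$ gives $(iii)\Rightarrow(ii)$, and $(ii)\Rightarrow(i)$ is clear.
\end{proof}

\begin{ex}
Let $n=2$ and $\vartheta=\theta_{12}$. Condition $(iii)$ reads $\vartheta'\equiv\pm\vartheta$ modulo $\Z$. The tori with parameters $\sqrt2$ and $1/\sqrt2$ are Morita equivalent \cite{R,RS}, and so are their algebras of principal symbols $C^\infty(\Sph^1,\A_\theta)$. Their algebras of zero order operators are not.
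\end{ex}

\begin{cor}\label{cor:out}
There is an exact sequence of groups
\[
 1\longrightarrow\Ph\times\C\longrightarrow\Out(\Psi^0_\theta)\longrightarrow G(\theta,\theta)\longrightarrow1 .
\]
Every invertible bimodule over $\Psi^0_\theta$ comes from an automorphism. The Picard group of $\Psi^0_\theta$ is therefore $\Out(\Psi^0_\theta)$.
\end{cor}

\begin{proof}
By \eqref{eq:g}, $\Phi\mapsto g$ is a homomorphism, and the $T_g$ show that it is onto. Since $\mu_{t,z}\mu_{t',z'}=\mu_{t+t',z+z'}$, items 1 and 2 of Theorem \ref{thm:main} identify its kernel in $\Out(\Psi^0_\theta)$ with $\Ph\times\C$.

An invertible bimodule has the form $\Pi(\Psi^0_\theta)^N$, with left action given by an isomorphism $\Phi$ onto $\Psi^0(\Pi)$. Left multiplication by $Q$ identifies it with $\Psi^0_\theta$ as a right module. The left action is then given by the automorphism $\Ad(\mu_{t,z}(D)T_g)$.
\end{proof}

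\begin{cor}\label{cor:integer}
Let $\Phi:\Psi^\Z_\theta\to\Psi^\Z_{\theta'}$ be an isomorphism. Suppose that $\Phi(\Psi^m_\theta)=\Psi^m_{\theta'}$ for all $m$, or that $\Phi$ is a $*$--isomorphism. Then $\Phi$ has the form \eqref{eq:form} with $Q$ invertible in $\Psi^0_{\theta'}$.
\end{cor}

\begin{proof}
The algebra $\Psi^\Z_\theta$ is generated by $\Psi^0_\theta$ and the inverse of $\lr D^{-1}$. It is thus enough to know that $\Phi(\Psi^0_\theta)=\Psi^0_{\theta'}$, which is assumed in the first case.

In the second case, the proof of Lemma \ref{lem:spatial} applies to $\Phi$ and gives $y_0=x_0$ and $F^\flat=F$. So $F$ extends to a unitary operator. Since $\norm{\Op(\sg)U_k}_2=\norm{\sg(k)}_2$, the elements of $\Psi^0_\theta$ are exactly the $L^2$--bounded elements of $\Psi^\Z_\theta$. The conclusion follows.
\end{proof}

\section{Diffeomorphisms and wave groups}
\label{sec:appl}

As before, $\theta$ is nondegenerate.

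\subsection{Invariance under diffeomorphisms}

A \emph{diffeomorphism} is a $*$--automorphism of $\A_\theta$. Recall that an irrational number $\vartheta$ is Liouville if $|1-e^{2\pi\ii k\vartheta}|^{-1}$ is not bounded by a polynomial in $k\geq1$.

\begin{cor}\label{cor:diffeo}
(i) An automorphism $\gamma$ of $\A_\theta$ extends to an automorphism of $\Psi^0_\theta$ if and only if
\[
 \gamma=\Ad(u)\circ\alpha_s\circ T_g
\]
with $u$ invertible in $\A_\theta$, $s\in\R^n$ and $g\in G(\theta,\theta)$.

\medskip

(ii) Let $n=2$. All diffeomorphisms extend if and only if $\vartheta=\theta_{12}$ is not Liouville.
\end{cor}

\begin{proof}
$(i)$ Such an automorphism extends by conjugation with $u\,e^{\ii\lr{s,D}}T_g$. Conversely, let $\Phi$ extend $\gamma$. Then $\gamma(a)=FaF^{-1}(1)$ is continuous in $a$, and $\varphi_\eta=\gamma$. By Lemma \ref{lem:connection} and Proposition \ref{prop:flat}, there are $u$ and $g$ such that $\Ad(u^{-1})\circ\gamma\circ T_g^{-1}$ multiplies each $U_k$ by a scalar. These scalars form a character of $\Z^n$, which is unitary because automorphisms preserve spectra. So this automorphism is some $\alpha_s$.

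\medskip

$(ii)$ If $\vartheta$ is not Liouville, every diffeomorphism has the form given in $(i)$, by Elliott's theorem \cite{El}.

Otherwise we use an example of the kind found by Kodaka \cite{K}. Put $U=U_{e_1}$, $V=U_{e_2}$ and $\varepsilon_k=|1-e^{2\pi\ii k\vartheta}|$. Choose integers $1<k_1<k_2<\cdots$ with $\varepsilon_{k_\nu}\leq k_\nu^{-\nu}$, and set
\[
 f:=\sum_\nu\varepsilon_{k_\nu}(U^{k_\nu}+U^{-k_\nu})\in\A_\theta,\qquad\gamma(U):=U,\qquad\gamma(V):=e^{\ii f}V .
\]
The seminorms of $\gamma^{\pm1}(V^m)$ grow polynomially in $m$, so $\gamma$ is a diffeomorphism.

If $\gamma$ had the form given in $(i)$, then $\gamma\delta_1\gamma^{-1}=b_1\delta_1+b_2\delta_2+[h,\cdot]$ for some scalars $b_j$ and some $h\in\A_\theta$. Evaluating on $V$ gives
\[
 -\ii\,\delta_1f=b_2+h-VhV^{-1}.
\]
The coefficient of $U^{k_\nu}$ in $h$ would then have modulus $k_\nu$, which is impossible.
\end{proof}

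\subsection{The failure of Egorov's theorem}

Let $P\in\Psi^1_\theta$ be elliptic and formally self--adjoint. It is self--adjoint with domain $H^1$ \cite{HLP}. Its graph norms are equivalent to the Sobolev norms, so $e^{\ii sP}$ preserves $\A_\theta$ and is bounded on $H^1$ uniformly in $s$. On a closed manifold, the wave group of such a scalar operator preserves the zero order operators at all times.

\begin{thm}\label{thm:egorov}
If the principal symbol $q$ of $P$ is not scalar valued, there is $s_0>0$ such that
\[
 e^{\ii sP}\,\Psi^0_\theta\,e^{-\ii sP}\neq\Psi^0_\theta\qquad\text{for }0<|s|<s_0 .
\]
\end{thm}

\begin{proof}
By homogeneity and continuity there is $l\in\Z^n\setminus\{0\}$ with $q(l)\notin\C$. Let $R_l$ be the unitary operator of right multiplication by $U_l$. Since
\begin{equation}\label{eq:right}
 R_l^{-1}\Op(\sg)R_l=\Op(\sg(\cdot+l)),
\end{equation}
the operator $B:=R_l^{-1}PR_l-P$ lies in $\Psi^0_\theta$. Its principal symbol is $\sum_jl_j\del_jq$, which equals $q(l)$ at the point $l$. For $|s|\leq1$, Duhamel's formula gives, in operator norm,
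\begin{equation}\label{eq:Z}
 Z(s):=R_l^{-1}e^{\ii sP}R_l\,e^{-\ii sP}=1+\ii\int_0^se^{\ii rP}Be^{-\ii rP}\,dr+O(s^2).
\end{equation}
We evaluate $Z(s)$ in two ways on $U_k$, where $k=\nu l$ and $\nu$ is a large integer. The constants below do not depend on $s$, $r$ or $\nu$.

Let $S\in\Psi^0_\theta$. By Hadamard's lemma on the sphere,
\[
 S-\sg_0(S)(l)=\sum_jS_j\Big(\frac{D_j}{|D|}-\frac{l_j}{|l|}\Big)+S_0\lr D^{-1},\qquad S_0,\dots,S_n\in\Psi^0_\theta,
\]
where $D_j/|D|$ is set to zero on $U_0$. The multipliers on the right are $O(\lr{\xi-k}/|k|)$. We apply this to $B$ and to $P\lr D^{-1}$, and use $\big|\lr\xi-|k|\big|\leq2\lr{\xi-k}$. For $x\in\A_\theta$ we obtain
\begin{equation}\label{eq:local}
 \norm{(B-q(l))x}_2+\norm{(\nu^{-1}P-q(l))x}_2\leq C\nu^{-1}\norm{\lr{D-k}x}_2 .
\end{equation}
On the other hand
\[
 (D_j-k_j)e^{-\ii rP}U_k=-\ii\int_0^re^{-\ii(r-r')P}[D_j,P]e^{-\ii r'P}U_k\,dr' ,
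\]
and $[D_j,P]$ has order one. Hence $\norm{\lr{D-k}e^{-\ii rP}U_k}_2\leq1+C|r|\nu$.

Now use \eqref{eq:local} for $x=e^{-\ii rP}U_k$, and then for $x=U_k$. In the $L^2$--norm,
\[
 e^{\ii rP}Be^{-\ii rP}U_k=\nu^{-1}PU_k+O(|r|+\nu^{-1})=q(l)U_k+O(|r|+\nu^{-1}).
\]
By \eqref{eq:Z},
\begin{equation}\label{eq:first}
 Z(s)U_k=(1+\ii s\,q(l))\,U_k+O(s^2+\nu^{-1}).
\end{equation}

Suppose that $e^{\ii sP}$ normalises $\Psi^0_\theta$. By Theorem \ref{thm:main} and the uniqueness in Lemma \ref{lem:spatial}, $e^{\ii sP}=Q\mu_{t,z}(D)T_g$. The operator $T_gR_lT_g^{-1}$ is a unimodular multiple of $R_{gl}$, and
\[
 \mu_{t,z}(D)\,R_{gl}\,\mu_{t,z}(D)^{-1}=R_{gl}\,r_{gl}(D),
\]
where $r_{gl}$ is the scalar classical symbol of Lemma \ref{lem:normalise}. By \eqref{eq:right} and the product formula, $Q$ commutes with $R_{gl}$ and with $r_{gl}(D)$ modulo compact operators. Therefore $Z(s)$ is a multiple of $R_l^{-1}R_{gl}\,r_{gl}(D)$ plus a compact operator. As $\nu\to\infty$, the distance from $Z(s)U_k$ to the line $\C U_{k+gl-l}$ thus tends to zero.

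We compare with \eqref{eq:first}, multiply on the right by $U_{-k}$, and let $\nu\to\infty$. This gives
\[
 \operatorname{dist}_{L^2}\big(1+\ii s\,q(l),\ \C U_{gl-l}\big)\leq Cs^2 .
\]
If $gl\neq l$, the left hand side is at least $|1+\ii s\,\tau(q(l))|\geq1$. If $gl=l$, it equals $|s|\,\norm{q(l)-\tau(q(l))}_2$, and this norm is nonzero. In both cases the inequality fails for small $s\neq0$.
\end{proof}

\begin{ex}
Let $a\in\A_\theta$ be positive, invertible and not a scalar, and let $a|D|^2a$ be the conformally rescaled Laplacian of \cite{CM}. The operator $P=(1+a|D|^2a)^{1/2}$ lies in $\Psi^1_\theta$ and has principal symbol $a|\xi|$ \cite{LP1}. By Theorem \ref{thm:egorov}, the times at which its wave group preserves the calculus form a discrete subgroup of $\R$. For $a=1$ the wave group preserves the calculus at all times, by Lemma \ref{lem:normalise}.
\end{ex}

\section*{Notation Index}

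\begin{tabular}{ll}
$\A_\theta$, $U_k$, $\tau$, $\delta_j$, $\alpha_s$, $G(\theta,\theta')$, $T_g$ & Section \ref{sub:algebra}\\
$\Op$, $\Psi^m_\theta$, $\sg_m$, $D_j$ & Section \ref{sub:symbols}\\
$\Pi$, $p$, $\E$, $E_\eta$, $\Psi^m(\Pi)$, $\Psi^m(1,\Pi)$ & Section \ref{sub:corners}\\
$\nabla_j$, $W_j$ & Section \ref{sec:flat}\\
$\Ph$, $\mu_{t,z}$, $r_l$ & Section \ref{sub:phases}\\
$X_j$, $\varphi_\eta$, $\kappa$, $M(\eta)$, $\nabla^\eta$ & Section \ref{sub:connection}\\
$\mathcal L_j$, $u_\eta$ & Section \ref{sub:intertwiners}
\end{tabular}

\end{document}
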